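\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Src}{\mathcal{S}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mink}{\mathbf{m}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
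\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A short construction of rapidly decaying\\ initial data near Minkowski spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fang, Szeftel and Touati, which turns small, rapidly decaying transverse traceless tensors on $\R^3$ into solutions of the vacuum constraint equations approaching Kerr data at the same rate. The hypotheses, the ansatz and the bounds are unchanged, and the center of mass and angular momentum are still allowed to be unbounded. Our only unknown is an effective matter source. Its Poincar\'e charges select the black hole, and all other corrections then solve a linear equation. Three a priori estimates single out a convex set of sources on which Schauder's theorem applies in the weak topology. This replaces two nested contraction arguments, together with the Lipschitz estimates they require.
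\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to simplify the proof of the main theorem of \cite{FST}.

\subsection{The constraint equations in general relativity}

Let $g$ be the metric induced on a spacelike hypersurface of a vacuum spacetime $(M,\mathbf g)$. Let $k=-\frac12\mathrm{Lie}_{\mathbf T}\mathbf g$ be its second fundamental form, where $\mathbf T$ is the future unit normal, and set $\pi=k-(\tr_gk)g$. The Gauss and Codazzi equations give
\begin{equation}\label{constraints}
R(g)+\tfrac12(\tr_g\pi)^2-|\pi|_g^2=0,\qquad \dv_g\pi=0.
\end{equation}
Conversely, every sufficiently regular solution of \eqref{constraints} arises in this way \cite{CB}. We are interested in solutions on $\R^3$ close to the Minkowski data $(e,0)$, where $e$ is the Euclidean metric.

\subsection{Decay and the stability of Minkowski spacetime}

Many stability theorems, such as \cite{CK,KN,LR}, assume that the initial metric differs from that of a black hole by $O(r^{-q-\delta})$, with $q\geq1$ an integer and $0<\delta<1$. Two obstacles stand in the way of producing such data. At this rate of decay the Laplacian has a cokernel, made of the harmonic polynomials of degree less than $q$. Moreover, the part of this cokernel which comes from the Killing fields of Minkowski spacetime is also in the cokernel of the full linearized constraint operator.

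\subsection{Earlier constructions}

The use of black hole parameters to compensate for the Killing fields goes back to the gluing theorems of Corvino \cite{Corvino}, Corvino--Schoen \cite{CS} and Chru\'sciel--Delay \cite{CD}, which were given short proofs by Mao--Oh--Tao \cite{MOT}. The resulting data are exactly Kerr near infinity.

Fang, Szeftel and Touati \cite{FST} constructed data with a prescribed tail of order $r^{-q-\delta}$; see \cite{FST2} for the analogue near a fixed black hole. They first obtain the black hole parameters and finitely many correctors by a contraction argument, as functions of the conformal unknowns. They then show that these functions are Lipschitz and run a second contraction. Much of the work consists of difference estimates, which are delicate because the center of mass and the angular momentum can be large.

Two later works are closely related. Chen and Klainerman \cite{ChenK} solve the constraints in an exterior region from four free scalars. N\"utzi \cite{Nutzi} corrects small solutions of the linearized constraints on $\R^3$, using a Banach fixed point and the decay preserving right inverse of \cite{Nutzi2}. His result reaches Schwartz decay, which \cite{FST} does not. On the other hand, \cite[Theorem 1]{Nutzi} requires the other nine charges to be small relative to the mass, and its smallness threshold depends on the analogue of the ratio $\e/\eta$ below. It therefore leaves out the regime which makes \cite{FST} difficult. We know of no proof of the full theorem other than the original one.

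\subsection{First version of the main result}

We call a symmetric 2-tensor TT if its Euclidean trace and divergence vanish. For a vector field $X$ we write $(L_eX)_{ij}=\partial_iX_j+\partial_jX_i-(\dv X)e_{ij}$. The following statement is made precise in Theorem \ref{main}.

\begin{theorem}[\cite{FST}, informal version]
Let $(\check g,\check\pi)$ be TT tensors of small size $\e$, decaying like $r^{-q-\delta}$ and $r^{-q-\delta-1}$. Suppose that their energy $\eta^2=\frac14\|\nabla\check g\|_{L^2}^2+\|\check\pi\|_{L^2}^2$ is positive and that their energy-momentum vector is uniformly timelike. Then \eqref{constraints} has a solution
\[
g=u^4\big(e+\chi_p(g_p-e)+\check g+\breve g\big),\qquad \pi=\chi_p\pi_p+\check\pi+\breve\pi+L_eX.
\]
Here $\chi_p$ is a cutoff and $(g_p,\pi_p)$ are Kerr data with mass $m\simeq\eta^2$, whose center $y$ and rotation parameter $a$ satisfy $|y|+|a|\lesssim\rho:=(\e/\eta)^{1/(q+\delta-1/2)}$. The corrections $u-1$, $X$, $\breve g$, $\breve\pi$ have size $O(\eta\e)$. The first two decay like $r^{-q-\delta}$ and the last two have compact support.
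\end{theorem}

No lower bound on $\eta/\e$ is assumed, so $\rho$ may be arbitrarily large.

\subsection{Sketch of proof}

Write the constraint operator as $\Phi=\LL+\NN$, with $\LL$ its linearization at $(e,0)$.

\paragraph{One unknown.} We solve for a function $f:\R^3\to\R^{1+3}$, to be thought of as a density of energy and momentum. If its integral is future timelike, exactly one black hole has the same charges as $f$. After subtracting the linearized source of the truncated black hole from $f$, no obstruction is left, and a fixed linear operator produces the remaining corrections. This defines data $w(f)$ of the required form, and we look for a fixed point of $T(f)=f-\Phi(w(f))$.

\paragraph{Three estimates.} All nonlinear terms involving the black hole are $O(\eta^2\e)$, hence negligible compared to the mass. What remains of $T(f)$ is essentially $-\NN$ evaluated near the seed $(\check g,\check\pi)$. Now $\NN$ is a divergence plus an expression quadratic in $(\nabla g,\pi)$. This structure controls the norm, the integral and the first moments of $T(f)$, with no need to expand in the individual pieces of the ansatz.

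\paragraph{Compactness.} The charges are linear in $f$, so these three bounds define a convex set, which $T$ preserves. The same divergence structure makes $T$ weakly continuous, and Schauder's theorem concludes. In particular, the dependence of the Kerr data on their parameters only needs to be continuous. This gives the existence asserted by the theorem; unlike a contraction argument, it does not also give uniqueness of the fixed point.

\medskip

Several ingredients are borrowed. The ansatz, the finite-dimensional correctors, and the use of Hardy's inequality, interpolation and integration by parts to gain factors of $\eta$ come from \cite{FST}. The second variation of the mass is classical \cite{BD,CBM}, as is the reading of nonlinear terms as a source \cite[\S7.6]{Weinberg}. Charges serve as coordinates on the Kerr family in \cite{CD,MOT,Nutzi}. Topological arguments select the Kerr parameters in \cite{CS,CD}, and Schauder's theorem is a familiar tool in the conformal method \cite{HNT,Maxwell}. Our contribution is the reduction of the whole theorem to one invariant convex set of sources.

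\subsection{Outline of the article}

\begin{itemize}
\item Section \ref{sec prelim} collects what we need on weighted spaces, the constraint operator and the Kerr family.
\item Section \ref{sec main} contains the precise statement.
\item Section \ref{sec proof} contains the fixed point argument.
\end{itemize}
The two propositions of Section \ref{sec prelim} are proved in Appendix \ref{app}. No result of \cite{FST} is used.

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}

We fix an integer $q\geq1$ and real numbers $0<\delta<1$ and $0<\alpha\leq1$, and we set
\[
s=q+\delta,\qquad r=|x|,\qquad \jr=1+r.
\]
Norms of tensors, traces and derivatives are Euclidean unless a metric is indicated, and $\langle\cdot,\cdot\rangle$ is the $L^2(\R^3)$ pairing. Implicit constants depend only on $q,\delta,\alpha$ and on the cutoff $\chi$ and the space $\CC_q$ fixed below. For a pair $w=(h,\varpi)$ of symmetric 2-tensors we use the pointwise quantities
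\[
Dw=(\nabla h,\varpi),\qquad [w]=|h|+\jr|Dw|+\jr^2|\nabla Dw|.
\]

\subsection{Weighted spaces on $\R^3$}

Let $H^k_\beta$ be the completion of $C_c^\infty(\R^3)$ for the norm $\sum_{j\leq k}\|\jr^{-\beta-3/2+j}\nabla^ju\|_{L^2}$, and let $L^2_\beta=H^0_\beta$. Pairs $w=(h,\varpi)$ and sources $f=(f^0,f^1,f^2,f^3)$ will respectively belong to
\[
\XX=H^2_{-s}\times H^1_{-s-1},\qquad \YY=L^2_{-s-2}.
\]
Thus $\|f\|_\YY=\|\jr^{s+1/2}f\|_{L^2}$ and $\|w\|_\XX\simeq\|\jr^{-2}[w]\|_\YY$.

We use the weighted Sobolev inequalities (see \cite{CBC,Bartnik})
\[
\|\jr^{-\beta}u\|_{L^\infty}\lesssim\|u\|_{H^2_\beta},\qquad \|u_1u_2\|_{L^2_\beta}\lesssim\|u_1\|_{H^1_{\beta_1}}\|u_2\|_{H^1_{\beta_2}}\quad(\beta>\beta_1+\beta_2),
\]
and Hardy's inequality. For $w=(h,\varpi)\in\XX$ they give
\begin{equation}\label{sobolev}
\|h\|_{L^\infty}+\|Dw\|_{L^2}\lesssim\|w\|_\XX,\qquad
\big\||Dw|^2\big\|_\YY\lesssim\|w\|_\XX^2,\qquad
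\|r^{-1}h\|_{L^2}\leq2\|Dw\|_{L^2}.
\end{equation}
By Cauchy--Schwarz, integration against a polynomial $\xi$ of degree less than $q$ is continuous on $L^2_{-s-2}$. For such $\xi$, density of $C_c^\infty$ gives
\begin{equation}\label{ibp}
\int\xi\,\partial_iV=-\int V\,\partial_i\xi,\qquad V\in H^1_{-s-1}.
\end{equation}
We also rely on two classical theorems.

\begin{theorem}[McOwen \cite{McOwen}]\label{mcowen}
The Laplacian is an isomorphism from $H^2_{-s}$ onto the space of functions in $L^2_{-s-2}$ which are orthogonal to all harmonic polynomials of degree less than $q$.
\end{theorem}

\begin{theorem}[Schauder]\label{schauder}
Let $\Src$ be a nonempty, bounded, closed and convex subset of a separable Hilbert space. Every weakly sequentially continuous map $\Src\to\Src$ has a fixed point.
\end{theorem}

The latter is the Schauder--Tychonoff theorem \cite[Theorem V.10.5]{DS} for the weak topology, in which $\Src$ is compact and metrizable.

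\subsection{The constraint operator}

For $w=(h,\varpi)$ and $(g,\pi)=(e+h,\varpi)$, we set
\[
\Phi(w)=\Big(\tfrac12\big(R(g)+\tfrac12(\tr_g\pi)^2-|\pi|^2_g\big),\ \dv_g\pi\Big).
\]
This is linear in $\nabla Dw$ plus quadratic in $Dw$, with coefficients depending smoothly on $h$. By the Leibniz rule, $\Phi(w)=\LL w+\NN(w)$ with
\begin{align}
\LL w&=\big(\tfrac12(\dv\dv h-\Delta\tr h),\ \dv\varpi\big),\label{L}\\
\NN(w)&=\partial_i\big(A^i(h)Dw\big)+B(h)(Dw,Dw),\qquad A^i(0)=0.\label{N}
\end{align}
The linear maps $A^i(h)$ and the symmetric bilinear map $B(h)$ are smooth functions of the matrix $h$ as long as $e+h>0$.

\begin{lemma}\label{lem N}
Let $w=(h,\varpi)$ and $w'=(h',\varpi')$ satisfy $|h|\leq\frac14$ and $[w']\leq\frac14$. Then
\begin{align}
|\NN(w)|&\lesssim|h||\nabla Dw|+|Dw|^2,\label{N bound}\\
|\Phi(w+w')-\Phi(w)-\Phi(w')|&\lesssim[w']\big(\jr^{-2}[w]+|Dw|^2\big).\label{interaction}
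\end{align}
\end{lemma}

\begin{proof}
Expanding the divergence gives $\NN(w)=A^i(h)\partial_iDw+\widetilde B(h)(Dw,Dw)$ with $\widetilde B$ smooth, whence \eqref{N bound}. By the mean value theorem for $A^i$ and $\widetilde B$, the left side of \eqref{interaction} is at most a constant times
\[
|h'|\big(|\nabla Dw|+|Dw|^2\big)+|h|\big(|\nabla Dw'|+|Dw'|^2\big)+|Dw||Dw'|.\qedhere
\]
\end{proof}

\begin{definition}
The charges of $f\in\YY$ are the vector and the bivector of $\R^{1+3}$ given by
\[
\bP[f]^\mu=\int f^\mu,\qquad \bM[f]^{\mu\nu}=\int(x^\mu f^\nu-x^\nu f^\mu),\qquad\text{with }x^0=0.
\]
If $q=1$ the second integral may diverge, and we set $\bM[f]=0$ instead. The closed subspace of $\YY$ on which $\bP$ and $\bM$ vanish is denoted by $\YY_0$.
\end{definition}

Let $\HH_q$ be the space of $\xi=(\xi_0,\xi_1,\xi_2,\xi_3)$ whose components are harmonic polynomials of degree less than $q$. On $\HH_q$ the formal adjoint of $\LL$ is
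\[
\LL^*\xi=\tfrac12\big(\Hess\xi_0,\ -(\partial_i\xi_j+\partial_j\xi_i)\big).
\]
It vanishes exactly when $\xi_0$ is affine and $(\xi_i)$ is a Euclidean Killing field. Hence $\YY_0$ is the annihilator of $\HH_q\cap\ker\LL^*$, and by density of $C_c^\infty$ in $\XX$,
\begin{equation}\label{no charge}
\LL\XX\subset\YY_0.
\end{equation}

\begin{definition}\label{def correctors}
A space of correctors is a space $\CC_q=\mathcal A_q\times\mathcal B_q$ of pairs of smooth symmetric 2-tensors supported in $\{1\leq r\leq10\}$, such that the $L^2$ pairing identifies $\CC_q$ with the dual of $\LL^*\HH_q$.
\end{definition}

An example is $\mu\,\LL^*\HH_q$, for any nonzero smooth $\mu\geq0$ supported in that annulus. Indeed $\int\mu|\LL^*\xi|^2>0$ unless the polynomial $\LL^*\xi$ is zero. The spaces of \cite[Section 2.3]{FST} are also examples, since this duality is among their defining properties. In all cases $\CC_q$ is finite-dimensional and $\mathcal A_1=\mathcal A_2=\mathcal B_1=\{0\}$. We fix an arbitrary space of correctors, with the norm of $W^{2,\infty}\times W^{1,\infty}$. The next proposition is proved in Appendix \ref{app linear}.

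\begin{proposition}\label{prop linear}
There is a bounded linear map $S:\YY_0\to H^2_{-s}\times H^2_{-s}\times\CC_q$ such that the function $\phi$, the vector field $X$ and the corrector $c$ given by $(\phi,X,c)=Sf$ satisfy
\[
\LL\big((\phi e,L_eX)+c\big)=f.
\]
\end{proposition}

\subsection{Kerr initial data sets}

Let $\mink$ be the Minkowski metric and let $a\in\R^3$. In the region $\{|x|>|a|\}$ of $\R^{1+3}$, the Kerr metric of mass $m$ and angular momentum $ma$ has the Kerr--Schild form $\mink+m\bh_a$ (see \cite{Visser}), where
\begin{equation}\label{KS}
\begin{gathered}
\bh_a=\frac{2\tilde r^3}{\tilde r^4+(a\cdot x)^2}\,\ell\otimes\ell,\qquad
\ell=\dd t+\frac{\tilde rx+x\times a+\tilde r^{-1}(a\cdot x)a}{\tilde r^2+|a|^2}\cdot\dd x,\\
2\tilde r^2=|x|^2-|a|^2+\sqrt{(|x|^2-|a|^2)^2+4(a\cdot x)^2},\qquad\tilde r>0.
\end{gathered}
\end{equation}
The form $\ell$ is null for $\mink$, and the metric is Ricci flat for every $m$. Our set of parameters is
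\[
\Par=\big\{p=(m,y,a,v)\in[0,1]\times\R^3\times\R^3\times\R^3:\ |v|\leq1-\tfrac\alpha2\big\}.
\]
Let $\gamma=(1-|v|^2)^{-1/2}$ and let $\Lambda_v$ be the boost\footnote{The opposite convention changes $v$ into $-v$, which does not affect Theorem \ref{main}.} sending $\partial_t$ to $\gamma(1,v)$. Fix a smooth function $\chi:\R_+\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\begin{definition}
For $p\in\Par$, push $\mink+m\bh_a$ forward by $(t,x)\mapsto\Lambda_v(t,x+y)$, and let $(g_p,\pi_p)$ be the data induced on $\{t=0\}$. As in \cite{FST}, set
\[
\lambda=\max(2|y|,2|a|,3),\qquad\chi_p=\chi(r/\lambda),\qquad K_p=\chi_p\,(g_p-e,\pi_p).
\]
The linearized source of $K_p$ is
\[
\sigma_p=m\,\frac{\dd}{\dd m'}\Big|_{m'=0}\Phi\big(K_{(m',y,a,v)}\big).
\]
\end{definition}

The advantage of $\sigma_p$ over $\Phi(K_p)$ is that its charges are given by exact formulas. We write $*a$ for the spatial bivector $(*a)^{ij}=\epsilon^{ijk}a_k$. The next proposition is proved in Appendix \ref{app kerr}.

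\begin{proposition}\label{prop kerr}
For $p\in\Par$, the pair $K_p$ is smooth on $\R^3$ and the following hold.
\begin{itemize}
\item[(i)] The maps $p\mapsto K_p\in C^2_{\mathrm{loc}}$ and $p\mapsto\sigma_p\in\YY$ are continuous, and
\[
[K_p]\lesssim m,\qquad\|\sigma_p\|_\YY\lesssim m\lambda^{s-1},\qquad\|\Phi(K_p)-\sigma_p\|_\YY\lesssim m^2\lambda^{s-2}.
\]
\item[(ii)] We have $\bP[\sigma_p]=8\pi m\gamma(1,v)$ and, if $q\geq2$, $\bM[\sigma_p]=8\pi m\,\Lambda_v(y\wedge\partial_t+*a)$.
\end{itemize}
\end{proposition}

\section{Main result}\label{sec main}

\subsection{The seed and its energy-momentum}

A seed is a pair $\check w=(\check g,\check\pi)$ of TT tensors in $H^4_{-s}\times H^3_{-s-1}$. We associate to it
\[
\eta^2=\tfrac14\|\nabla\check g\|_{L^2}^2+\|\check\pi\|_{L^2}^2,\qquad
I_i=\int\check\pi^{jk}\partial_i\check g_{jk},\qquad
\bP_*=\tfrac12(\eta^2,I)\in\R^{1+3}.
\]
The functional $J$ of \cite{FST} is $|I|/\eta^2$. A seed thus lies in the cone $V_\alpha$ of that paper exactly when
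\begin{equation}\label{cone}
\eta>0,\qquad|I|\leq(1-\alpha)\eta^2.
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}[{\cite[Theorem 3.8]{FST}}]\label{main}
There is $\e_0=\e_0(q,\delta,\alpha)>0$ with the following property. Let $0<\e\leq\e_0$, and let $\check w$ be a seed satisfying \eqref{cone} and $\|\check w\|_{H^4_{-s}\times H^3_{-s-1}}\leq\e$. Then \eqref{constraints} has a solution on $\R^3$ of the form
\begin{equation}\label{ansatz}
g=u^4\big(e+\chi_p(g_p-e)+\check g+\breve g\big),\qquad\pi=\chi_p\pi_p+\check\pi+\breve\pi+L_eX,
\end{equation}
where $p=(m,y,a,v)$ satisfies
\begin{equation}\label{bounds p}
\eta^2\lesssim m\lesssim\eta^2,\qquad|y|+|a|\lesssim\rho:=\Big(\frac\e\eta\Big)^{\frac1{s-1/2}},\qquad|v|\leq1-\frac\alpha2,
\end{equation}
and where $(\breve g,\breve\pi)\in\mathcal A_q\times\mathcal B_q$ and
\begin{equation}\label{bounds u}
\|u-1\|_{H^2_{-s}}+\|X\|_{H^2_{-s}}+\|\breve g\|_{W^{2,\infty}}+\|\breve\pi\|_{W^{1,\infty}}\lesssim\eta\e.
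\end{equation}
If $q\leq2$ then $\breve g=0$. If $q=1$ then also $\breve\pi=0$ and $y=a=0$.
\end{theorem}

\section{Solving the constraint equations}\label{sec proof}

We prove Theorem \ref{main} for all $q\geq1$ at once. Throughout, $\check w$ is as in the theorem and $\e$ is sufficiently small. By \eqref{L} and the Sobolev inequalities,
\begin{equation}\label{seed}
\LL\check w=0,\qquad[\check w]\lesssim\e\jr^{-s},\qquad\eta\lesssim\e,\qquad\rho\gtrsim1.
\end{equation}

\subsection{The source generated by the seed}

\begin{lemma}\label{lem seed}
There is $C_1=C_1(q,\delta)$ such that, whenever $\|z\|_\XX\leq\eta$,
\begin{align}
\|\NN(\check w+z)\|_\YY&\leq C_1\eta\e,\label{est norm}\\
\big|\bM[\NN(\check w+z)]\big|&\leq C_1\eta^2\rho,\label{est M}\\
\big|\bP[\NN(\check w+z)]+\bP_*\big|&\leq C_1\eta\big(\eta\e+\|z\|_\XX\big).\label{est P}
\end{align}
\end{lemma}

\begin{proof}
Write $w=\check w+z=(h,\varpi)$. By \eqref{sobolev} we have $A^i(h)Dw\in H^1_{-s-1}$ and
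\[
\|h\|_{L^\infty}+\|w\|_\XX\lesssim\e,\qquad\|r^{-1}h\|_{L^2}+\|Dw\|_{L^2}\lesssim\eta.
\]
From \eqref{N bound} and \eqref{seed} we get
\[
|\NN(w)|\lesssim\e\jr^{-s-1}\big(r^{-1}|h|+|D\check w|\big)+\e|\nabla Dz|+|Dz|^2.
\]
The $\YY$ norm of the right side is $O(\e\eta+\eta^2)$, which proves \eqref{est norm}.

For \eqref{est M} we may assume $q\geq2$. Then $\theta=1/(s-\frac12)<1$, and H\"older's inequality gives
\[
\|rDw\|_{L^2}\leq\|Dw\|_{L^2}^{1-\theta}\,\|r^{s-1/2}Dw\|_{L^2}^\theta\lesssim\eta^{1-\theta}\e^\theta=\eta\rho.
\]
Integrating the divergence in \eqref{N} by parts with \eqref{ibp}, we obtain
\[
|\bM[\NN(w)]|\lesssim\int\big(r^{-1}|h|+|Dw|\big)\,r|Dw|\lesssim\eta^2\rho.
\]

The divergence does not contribute to $\bP$, so
\[
\bP[\NN(w)]=\int B(h)(Dw,Dw)=\int B(0)(D\check w,D\check w)+O\big(\e\eta^2+\eta\|z\|_\XX\big).
\]
The last integral is the integral of the quadratic part of $\Phi$ at $\check w$, and it remains to see that it equals $-\bP_*$. Since $\check g$ is TT, its linearized Christoffel symbols $\Gamma^k_{ij}=\frac12(\partial_i\check g_{jk}+\partial_j\check g_{ik}-\partial_k\check g_{ij})$ are trace free in every pair of indices, and $\partial_k\Gamma^k_{ij}=-\frac12\Delta\check g_{ij}$. Up to a divergence, the quadratic parts of $R(g)$ and $(\dv_g\pi)_i$ are therefore
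\begin{align*}
-\check g_{ij}\partial_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{ik}&=\tfrac12\check g_{ij}\Delta\check g_{ij}+\tfrac14|\nabla\check g|^2-\tfrac12\partial_l\check g_{ik}\,\partial_k\check g_{il},\\
-\check g_{jk}\partial_j\check\pi_{ki}-\Gamma^l_{ij}\check\pi_{jl}&=-\partial_j(\check g_{jk}\check\pi_{ki})-\tfrac12\check\pi_{jl}\partial_i\check g_{jl},
\end{align*}
with all repeated indices summed. Their integrals are $-\frac14\|\nabla\check g\|_{L^2}^2$ and $-\frac12I_i$. The remaining terms of the first constraint contribute $-\|\check\pi\|_{L^2}^2$. Recalling the factor $\frac12$ in $\Phi$, we find $-\frac12(\eta^2,I)=-\bP_*$.
\end{proof}

\subsection{From a source to initial data}\label{sec data}

Lemma \ref{lem seed} suggests the set of sources
\[
\Src=\Big\{f\in\YY:\ \|f\|_\YY\leq(C_1+1)\eta\e,\quad|\bM[f]|\leq(C_1+1)\eta^2\rho,\quad|\bP[f]-\bP_*|\leq\frac\alpha8\eta^2\Big\}.
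\]
It is bounded, closed and convex, and it contains $-\NN(\check w)$ once $C_1\e\leq\alpha/8$. To each $f\in\Src$ we now attach data of the form \eqref{ansatz}.

\paragraph{The black hole.} Write $\bP[f]=(E,P)$. Then $\frac38\eta^2\leq E\leq\frac58\eta^2$, and by \eqref{cone},
\[
\frac{|P|}E\leq\frac{1-\alpha+\alpha/4}{1-\alpha/4}\leq1-\frac\alpha2.
\]
We define $p=p(f)$ by
\begin{equation}\label{def p}
8\pi m\gamma(1,v)=\bP[f],\qquad y\wedge\partial_t+*a=\frac1{8\pi m}\Lambda_v^{-1}\bM[f].
\end{equation}
The first equation gives $v=P/E$ and $8\pi m=\sqrt{E^2-|P|^2}$. The second then gives $y$ and $a$, which are the six components of the bivector on the left; they vanish if $q=1$. Hence $p$ is a continuous function of the charges of $f$, it satisfies \eqref{bounds p}, and it lies in $\Par$. In particular $\lambda\lesssim\rho$, so that $m\lambda^{s-1}\lesssim\eta^2\rho^{s-1/2}=\eta\e$. Proposition \ref{prop kerr}(i) becomes
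\begin{equation}\label{kerr small}
[K_p]\lesssim\eta^2,\qquad\|\sigma_p\|_\YY\lesssim\eta\e,\qquad\|\Phi(K_p)-\sigma_p\|_\YY\lesssim\eta^3\e.
\end{equation}
The size of $y$ and $a$ plays no further role.

\paragraph{The corrections.} By \eqref{def p} and Proposition \ref{prop kerr}(ii), $f-\sigma_p\in\YY_0$. We set
\begin{equation}\label{def phi}
(\phi,X,c)=S(f-\sigma_p),\qquad c=(\breve g,\breve\pi).
\end{equation}
Since $S$ is bounded, \eqref{kerr small} gives
\begin{equation}\label{phi small}
\|\phi\|_{H^2_{-s}}+\|X\|_{H^2_{-s}}+\|c\|_{\CC_q}\lesssim\eta\e.
\end{equation}

\paragraph{The data.} Define $(g,\pi)$ by \eqref{ansatz} with $u=(1+\phi)^{1/4}$, and let $w(f)=(g-e,\pi)$. As $\phi$ is uniformly small, we have $|u-1|\lesssim|\phi|$, $|\nabla u|\lesssim|\nabla\phi|$ and $|\nabla^2u|\lesssim|\nabla^2\phi|+|\nabla\phi|^2$. So \eqref{bounds u} follows from \eqref{phi small} and \eqref{sobolev}. Also $|g-e|\lesssim\e$, so $g$ is Riemannian.

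\medskip

For every $f\in\Src$, these data satisfy all the conclusions of Theorem \ref{main} except possibly the equation $\Phi(w(f))=0$. It therefore suffices to find a fixed point of
\[
T(f)=f-\Phi(w(f)).
\]

\subsection{A fixed point for the source}

\begin{lemma}\label{lem stable}
The map $T$ sends $\Src$ into itself.
\end{lemma}

\begin{proof}
Let $\bar h=\chi_p(g_p-e)+\check g+\breve g$. Then $w(f)=K_p+\check w+z$, where
\[
z=z_1+z_2,\qquad z_1=(\phi e,L_eX)+c,\qquad z_2=(\phi\bar h,0).
\]
By \eqref{seed}, \eqref{kerr small} and \eqref{phi small} we have $[(\bar h,0)]\lesssim\e$. Hence $\|z_1\|_\XX\lesssim\eta\e$ and, by the Leibniz rule, $\|z_2\|_\XX\lesssim\eta\e^2$. In particular $\|z\|_\XX\leq\eta$.

Denote by $O_\YY(\eta^2\e)$ any term whose norm in $\YY$ is $O(\eta^2\e)$. We apply \eqref{interaction} to $\check w+z$ and $K_p$, and use \eqref{sobolev} and \eqref{kerr small}:
\[
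\Phi(w(f))=\Phi(K_p)+\Phi(\check w+z)+O_\YY(\eta^2\e)=\sigma_p+\Phi(\check w+z)+O_\YY(\eta^2\e).
\]
Since $\LL\check w=0$ and $\LL z_1=f-\sigma_p$, this reads
\begin{equation}\label{T}
T(f)=-\NN(\check w+z)-\LL z_2+O_\YY(\eta^2\e).
\end{equation}
The term $\LL z_2$ has norm $O(\eta\e^2)$, and by \eqref{no charge} it carries no charge. Lemma \ref{lem seed} now gives
\[
\|T(f)\|_\YY\leq(C_1+C\e)\eta\e,\qquad|\bM[T(f)]|\leq(C_1+C\e)\eta^2\rho,\qquad|\bP[T(f)]-\bP_*|\leq C\e\eta^2,
\]
with $C$ independent of $f$, $\check w$ and $\e$. Thus $T(f)\in\Src$ once $C\e\leq\alpha/8$.
\end{proof}

\begin{lemma}\label{lem continuous}
The map $T:\Src\to\Src$ is weakly sequentially continuous.
\end{lemma}

\begin{proof}
Let $f_n\rightharpoonup f$ in $\Src$. The charges converge, so $p_n=p(f_n)$ tends to $p=p(f)$. By Proposition \ref{prop kerr}(i), $K_{p_n}\to K_p$ in $C^2_{\mathrm{loc}}$ and $\sigma_{p_n}\to\sigma_p$ in $\YY$. By \eqref{def phi}, $(\phi_n,X_n)\rightharpoonup(\phi,X)$ in $H^2_{-s}$, and $c_n\to c$ in the finite-dimensional space $\CC_q$.

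On a ball, $H^2$ embeds compactly in $C^0\cap H^1$. Therefore the metrics converge locally uniformly and $Dw(f_n)\to Dw(f)$ in $L^2_{\mathrm{loc}}$. By \eqref{L} and \eqref{N}, $\Phi(w(f_n))\to\Phi(w(f))$ in the sense of distributions, and so $T(f_n)\to T(f)$ in the same sense. Since $T(f_n)$ is bounded in $\YY$, it converges weakly in $\YY$.
\end{proof}

By Theorem \ref{schauder}, $T$ has a fixed point $f\in\Src$. The data attached to $f$ in Section \ref{sec data} solve \eqref{constraints}, and Theorem \ref{main} is proved. \qed

\appendix

\section{Appendix to Section \ref{sec prelim}}\label{app}

\subsection{Proof of Proposition \ref{prop linear}}\label{app linear}

Let $f\in\YY_0$. The linear form $\xi\mapsto\langle f,\xi\rangle$ on $\HH_q$ vanishes on the kernel of $\LL^*$, so it is a linear function of $\LL^*\xi$. By Definition \ref{def correctors}, there is a unique $c\in\CC_q$ with $\langle c,\LL^*\xi\rangle=\langle f,\xi\rangle$ for all $\xi\in\HH_q$. This means that $f-\LL c$ is orthogonal to $\HH_q$. By \eqref{L},
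\[
\LL(\phi e,L_eX)=(-\Delta\phi,\Delta X).
\]
Theorem \ref{mcowen}, applied to each component, gives a unique $(\phi,X)\in H^2_{-s}\times H^2_{-s}$ for which this equals $f-\LL c$. Both steps are linear and bounded in $f$. \qed

\subsection{Proof of Proposition \ref{prop kerr}}\label{app kerr}

\paragraph{Estimates at unit scale.} Let $p$ range over the compact subset of $\Par$ where $|y|,|a|\leq\frac12$, and set $\widehat K_p=\chi(r)(g_p-e,\pi_p)$. We claim that all derivatives of $\widehat K_p$ in $(x,m)$ exist and are continuous in $(x,p)$, and that $[\widehat K_p]\lesssim m$.

Let $\bh$ be the push-forward of $\bh_a$. If $(0,x)=\Lambda_v(t,\zeta+y)$, then $|\zeta+y|^2=r^2+t^2\geq r^2$. For $r>1$ this gives $|\zeta|\geq r-\frac12$ and $|\zeta|^2-|a|^2\geq r(r-1)$. By \eqref{KS}, $\bh$ is therefore smooth near $\{t=0,\ r>1\}$, and each of its derivatives grows at most like a power of $(r-1)^{-1}$ as $r\to1$. For $r\geq2$ we have $|\zeta|\geq3|a|$, so $|\partial^n\bh|\lesssim_n r^{-1-n}$, because $\bh_a(\zeta)$ is homogeneous of degree $-1$ in $(\zeta,a)$.

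Since $\bh$ is a positive multiple of the square of a null form, the inverse of $\mink+m\bh$ is $\mink^{\mu\nu}-m\bh^{\mu\nu}$, the induced metric satisfies $g_p\geq e$, and the lapse is $N=(1+m\bh_{00})^{-1/2}\leq1$. In terms of the spacetime Christoffel symbols, $k_{ij}=-N\mathbf\Gamma^0_{ij}$. So $\pi_p$ is linear in $m\partial\bh$, with coefficients which are polynomials in $m\bh$ and in the bounded quantities $N$ and $g_p^{-1}$. The derivatives of $(g_p-e,\pi_p)$ in $(x,m)$ thus also grow at most polynomially as $r\to1$, uniformly in $p$. As $\chi$ vanishes to infinite order at $1$, the regularity claim follows. The bound $[\widehat K_p]\lesssim m$ holds for $r\leq2$ because $\widehat K_p$ vanishes when $m=0$, and for $r\geq2$ by the decay of $\partial^n\bh$.

\paragraph{Rescaling.} For a general $p\in\Par$, let $\hat p=(m/\lambda,y/\lambda,a/\lambda,v)$ and $\widehat K_{\hat p}=(\hat h,\hat\varpi)$. By homogeneity,
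\[
K_p(x)=\big(\hat h,\lambda^{-1}\hat\varpi\big)(x/\lambda),\qquad\Phi(K_p)(x)=\lambda^{-2}\,\Phi(\widehat K_{\hat p})(x/\lambda).
\]
Hence $K_p$ is smooth and $[K_p]\lesssim m$. The function $\Phi(\widehat K_{\hat p})$ vanishes when $m=0$. It is supported in $\{1\leq r\leq2\}$, since the Minkowski and Kerr data solve the constraints. Taylor's formula in the variable $m/\lambda$ gives
\[
|\sigma_p|\lesssim m\lambda^{-3},\qquad|\Phi(K_p)-\sigma_p|\lesssim m^2\lambda^{-4},
\]
both functions being supported in $\{\lambda\leq r\leq2\lambda\}$. The indicator function of this annulus has norm $O(\lambda^{s+2})$ in $L^2_{-s-2}$, which yields the bounds in (i). The continuity statements follow from the claim above and the continuity of $p\mapsto(\lambda,\hat p)$.

\paragraph{Covariance of the charges.} The formulas in (ii) are those for the ADM charges of Kerr; see \cite[Appendix F]{CD} and \cite{MOT,SW}. We derive them by the standard conservation argument of linearized gravity, using the well-known fact that $\bh_a$ solves the linearized Einstein equations (cf.\ \cite{GG}).

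Let $\psi(|x|)$ be a smooth function vanishing near $\{|x|\leq|a|\}$ and equal to $1$ for large $|x|$. With $G$ the Einstein tensor, set
\[
\tau^{\mu\nu}=\frac{\dd}{\dd m}\Big|_{m=0}G^{\mu\nu}(\mink+m\psi\bh_a).
\]
This symmetric tensor vanishes for large $|x|$, because Kerr is Ricci flat for every $m$. It satisfies $\partial_\mu\tau^{\mu\nu}=0$ by the Bianchi identity. By the divergence theorem, the flux of $\tau$ contracted with a Killing field of $\mink$ is the same through all spacelike hyperplanes. Consequently the charges of $\tau^{0\mu}|_{t=0}$ are covariant. Translating $\tau$ by $y$ changes $(\bP,\bM)$ into $(\bP,\bM+y\wedge\bP)$, and boosting $\tau$ applies $\Lambda_v$ to both.

In any inertial frame, the linearized Gauss and Codazzi equations read $\tau^{0\mu}|_{t=0}=(\LL\dot w)^\mu$, where $\dot w$ denotes the linearized data induced by $\psi\bh_a$. In the frame which defines $K_p$, the pair $\dot w$ agrees with $\partial_mK_p|_{m=0}$ outside a compact set. Since $\sigma_p=m\LL(\partial_mK_p|_{m=0})$, it follows from \eqref{no charge} that $\sigma_p$ and $m\tau^{0\mu}|_{t=0}$ have the same charges. It remains to show that in the rest frame the charges of $\tau^{0\mu}$ are $8\pi\partial_t$ and $8\pi\,{*a}$.

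\paragraph{The charges in the rest frame.} The tensor $\psi\bh_a$ is invariant under $(t,x)\mapsto(t,-x)$, so $\int\tau^{0i}=\int x^i\tau^{00}=0$. Let $\omega=x/r$. By \eqref{KS}, the components $h_{ij}=(\bh_a)_{ij}$ and $\beta_i=(\bh_a)_{0i}$ have the expansions
\[
h=\frac2r\,\omega\otimes\omega+O(r^{-2}),\qquad\beta=\frac2r\,\omega+\frac2{r^3}\,x\times a+O(r^{-3}),
\]
which may be differentiated. The first one gives
\[
\int\tau^{00}=\lim_{R\to\infty}\frac12\int_{r=R}(\dv h-\nabla\tr h)\cdot\omega=\lim_{R\to\infty}\frac12\int_{r=R}\frac4{r^2}=8\pi.
\]
The linearized second fundamental form is $\dot k_{ij}=\frac12(\partial_i\beta_j+\partial_j\beta_i)$. For $b\in\R^3$, the Killing field $b\times x$ is tangent to the spheres, so neither the trace of $\dot k$ nor the radial term of $\beta$ contributes to the corresponding flux. We find
\[
\int(b\times x)_i\,\tau^{0i}=\lim_{R\to\infty}\int_{r=R}\dot k(\omega,b\times x)=3\int_{\mathbb S^2}(a\times\omega)\cdot(b\times\omega)=8\pi\,a\cdot b.
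\]
This says that $\int(x^i\tau^{0j}-x^j\tau^{0i})=8\pi(*a)^{ij}$, and (ii) follows. \qed

\end{document}
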